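\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{IntroThm}{Theorem}

\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exs}[thm]{Examples}
\newtheorem{IntroRem}{Remark}

\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\N}{{\mathbb N}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\one}{{\mathbf 1}}
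\newcommand{\fp}{{\mathfrak p}}
\newcommand{\DM}{{\operatorname{DM}_{\rm gm}}}
\newcommand{\et}{{\text{\rm \'et}}}
\newcommand{\id}{{\operatorname{id}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cd}{cd}

\begin{document}

\title[The Balmer spectrum and homogeneous varieties]{The Balmer spectrum and motives of projective homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} Let $k$ be a non-real field of characteristic zero. We determine the Balmer spectrum, with its topology, of the category of mod $2$ Voevodsky motives generated by Pfister quadrics over $k$. The answer is given in terms of the linear relations among symbols in Galois cohomology. It rests on a nilpotence theorem for the mixed motives built from arbitrary quadrics and, at any prime $p$, from projective homogeneous varieties of $p$-inner type: tensor nilpotence is detected by the \'etale realization together with realizations in the derived categories of certain finite group schemes.
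\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction} Let $k$ be a field of characteristic zero and let $p$ be a prime. By a theorem of Balmer \cite{BalmerSpc}, the thick tensor ideals of a rigid tensor triangulated category $\sK$ are classified by a topological space $\Spc\sK$. It is a basic open problem to describe this space for Voevodsky's category $\DM(k;\F_p)$ of geometric motives, and for the subcategories generated by natural classes of varieties. Gallauer \cite{Gallauer} treated Tate motives over algebraically closed fields. Balmer and Gallauer treated Artin motives \cite{BGPerm, BGArtin} and real Artin-Tate motives \cite{BGReal}, and Schemeil and Sparks \cite{SchemeilSparks} have studied Artin-Tate motives over more general fields. For the motives of quadrics over the real numbers, there is the work of Schemeil \cite{Schemeil}.

Over a general field, a large supply of points comes from Vishik's isotropic realizations \cite{VishikIso, VishikNum}, which are indexed by field extensions of $k$; see also \cite{Sparks, VishikSymbols}. Functors of this kind are jointly conservative on the motives of quadrics, by Bachmann \cite{Bachmann}, and De Clercq and Tanania \cite{DeClercqTanania} address conservativity for homogeneous varieties. Conservativity only says that each point of the spectrum specializes to a known one. It does not list the points, and so it does not decide when one motive can be built from another.

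Our main result is a complete description of the spectrum for Pfister quadrics over any non-real field. Let $S$ be a finite set of non-zero pure symbols in $H^{\ge1}(k,\Z/2)$, such that the members of degree one, together with $0$, form a group. For $\alpha\in S$ of degree $n$, let $Q_\alpha$ be the Pfister quadric, and put $d_\alpha=2^{n-1}-1$. Let
\[
\sK_S\subset\DM(k;\F_2)
\]
be the thick tensor subcategory generated by the Tate twists of $\one$ and the $M(Q_\alpha)$.

For $\Theta\subset S$, let $k(\Theta)$ be the function field of a component of $\prod_{\alpha\in\Theta}Q_\alpha$. We call $\Theta$ {\em closed} if it contains each $\alpha\in S$ that vanishes over $k(\Theta)$. Write $\Theta_n$ and $\Theta_{<n}$ for the sets of members of degree $n$ and of degree $<n$. For closed $\Theta$, let $\Lambda_\Theta\subset\A^\Theta_{\F_2}$ be the linear subspace with equations
\[
\sum_{\alpha\in C}x_\alpha=0,\qquad\text{for all } n \text{ and all } C\subset\Theta_n\text{ with }\sum_{\alpha\in C}\alpha=0\text{ over }k(\Theta_{<n}),
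\]
and put
\[
Y_S:=\coprod_{\Theta\text{ closed}}\Lambda_\Theta\times\{\infty\}^{S\setminus\Theta}\subset(\P^1_{\F_2})^S.
\]
The torus $\G_m^2$ acts on $(\P^1_{\F_2})^S$ by $(s,t)\cdot x_\alpha=s^{d_\alpha}t\,x_\alpha$. We let $Y^h_S\subset Y_S$ be the subspace of those points whose closure is stable under this action.

\begin{IntroThm}\label{thm:main} Let $k$ be a non-real field of characteristic zero. Then $Y_S$ is closed in $(\P^1_{\F_2})^S$, and
\[
\Spc\sK_S=\{\sP_\et\}\amalg Y_S^h.
\]
Here $Y_S^h$ is a closed subspace, carrying the Zariski topology. The point $\sP_\et$ is the kernel of the \'etale realization, and its closure consists of $\sP_\et$ and the origin $0\in\Lambda_S$.
\end{IntroThm}
The proof is in \S\ref{sec:Conclusion}; corollary~\ref{cor:Ideals} gives the resulting list of thick tensor ideals.

\begin{IntroRem} The category generated by all Pfister quadrics over $k$ is the filtered union of the $\sK_S$, so its spectrum is the inverse limit of the spaces in theorem~\ref{thm:main}. The isotropic realizations contribute only the torus fixed points of $Y_S$.
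\end{IntroRem}

One may ask the same question for arbitrary quadrics, or for other homogeneous varieties. Call a semisimple $k$-group $G$ {\em $p$-inner} if it becomes of inner type over a Galois extension $K/k$ of $p$-power degree. For instance, any product of groups $SO(q)$ with $\dim q\ge3$ is $2$-inner. Let $\sX$ be the finite set of projective homogeneous varieties under the groups $G_{K'}$, $k\subset K'\subset K$, regarded as $k$-schemes. Let $\sK(G)\subset \DM(k;\F_p)$ be the thick tensor subcategory generated by the Tate twists of their motives. For each $X\in\sX$ we construct a finite group scheme $W_X$ over $\F_p$ and a tensor functor
\[
F_X:\sK(G)\to D^b(W_X)
\]
to the bounded derived category of its finite-dimensional representations. Let $r:\sK(G)\to D^b(\F_p)$ be the \'etale realization over $\bar k$.

\begin{IntroThm}\label{thm:main0} Let $G$ be a $p$-inner semisimple group over a field $k$ of characteristic zero. If $p=2$, suppose that $k$ is non-real. \\
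1. A morphism $f$ in $\sK(G)$ is $\otimes$-nilpotent if and only if $r(f)=0$ and $F_X(f)$ is $\otimes$-nilpotent for each $X\in\sX$.\\
2. A motive $M\in\sK(G)$ is in the thick tensor ideal generated by $N\in\sK(G)$ if and only if $r(N)=0$ implies $r(M)=0$ and, for each $X\in\sX$, the cohomological support of $F_X(M)$ is contained in that of $F_X(N)$.\\
3. The space $\Spc\sK(G)$ is noetherian.
\end{IntroThm}
The group $W_X$ consists of the automorphisms of the functor ``extend scalars to $k(X)$ and pass to numerical equivalence". Its coordinate ring is the numerical Chow ring of $X_{k(X)}$, modulo the ideal generated by the cycles of positive codimension that are defined over $k$. For the variety of Borel subgroups in a group of inner type, this ring is the one underlying the Hopf algebra that Petrov and Semenov \cite{PetrovSemenov} attach to the $J$-invariant. Precise statements are in proposition~\ref{prop:Torsor}, theorem~\ref{thm:Nilp} and corollary~\ref{cor:Surj}.

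The functors $F_X$ play the role of the modular fixed points of Balmer and Gallauer \cite{BGPerm}, with $W_X$ as the Weyl group. Their argument uses tensor induction, which we do not have. Instead, we show that the simple objects of a $t$-structure can be extracted, one at a time, from the right adjoints of the $F_X$. To deduce theorem~\ref{thm:main}, we compute $W_X$ for products of Pfister quadrics by comparing two binary matroids. We then separate the points, and find the topology, by an analog of the twisted cohomology ring of \cite{BGPerm}. Splitting the problem along the Bott element $\tau$ follows \cite{Gallauer, BGReal, SchemeilSparks}, and combining weight complexes with numerical realizations follows \cite{Bachmann}.

Real fields are excluded at $p=2$ because we reduce to fields of finite cohomological dimension. For a general group $G$, theorem~\ref{thm:main0} produces all the points of the spectrum and decides membership in an ideal, but we do not determine which families of supports occur.

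Sections \ref{sec:Background} and \ref{sec:Upper} collect what we need on tensor triangulated categories and on upper motives. The groups $W_X$ are constructed in section \ref{sec:Group}. Section \ref{sec:Gen} contains the generation argument, and theorem~\ref{thm:main0} follows in section \ref{sec:Nilp}. We turn to Pfister quadrics in sections \ref{sec:Pfister} and \ref{sec:Comparison}, and prove theorem~\ref{thm:main} in section \ref{sec:Conclusion}. Section \ref{sec:Epilog} records what is left open.

\section{Background and notation}\label{sec:Background} All fields of definition have characteristic zero. Motives have coefficients in $\F_p$, and $\Ch$ denotes Chow groups modulo $p$. We write $\one$ for the unit and $M\{j\}:=M(j)[2j]$. Motives are covariant, so that
\[
\Hom(\one\{j\},M(X))=\Ch_j(X),\qquad \Hom(M(X),\one\{j\})=\Ch^j(X)
\]
for smooth projective $X$. Such an $X$ is {\em isotropic} if it has a zero-cycle of degree prime to $p$, and {\em anisotropic} otherwise.

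For a rigid tensor triangulated category $\sK$, the space $\Spc\sK$ consists of the prime thick tensor ideals. The sets $\supp M=\{\sP\mid M\notin\sP\}$ form a basis of closed subsets. An object $M$ is in the thick tensor ideal generated by a family $\{N_i\}$ if and only if $\supp M\subset\cup_i\supp N_i$ \cite{BalmerSpc}. The objects $N$ such that $f^{\otimes m}\otimes N=0$ for some $m$ form a thick tensor ideal, for any morphism $f$ [{\it loc. cit.}]. We will use the following two results.

\begin{thm}[Balmer \cite{BalmerSurj}]\label{thm:Surj} Let $F:\sK\to\sK'$ be a tensor triangulated functor, with $\sK$ rigid. If each morphism $f$ with $F(f)=0$ is $\otimes$-nilpotent, then $\Spc\sK'\to\Spc\sK$ is surjective.
\end{thm}

\begin{thm}[\cite{FriedlanderSuslin, FriedlanderPevtsova, BalmerSSS, BIKP}]\label{thm:FP} Let $W$ be a finite group scheme over $\F_p$. Then $H^*(W,\F_p)$ is a finitely generated algebra, and $\Spc D^b(W)$ is its space of homogeneous prime ideals. The support of a complex $M$ is its cohomological support, that is, the zero locus of the kernel of $H^*(W,\F_p)\to\Ext^*_W(M,M)$.
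\end{thm}

We regard $\DM(k;\F_p)$ as a rigid symmetric monoidal stable $\infty$-category. It is the filtered colimit of the categories $\DM(k_0;\F_p)$ for the finitely generated subfields $k_0\subset k$ \cite{CisinskiDeglise}. It contains the Chow motives as a full subcategory, and $\Hom(M,N[i])=0$ for Chow motives $M,N$ and $i>0$. Let $\sA$ be a category of Chow motives closed under sums, summands and tensor products and containing $\one$, and let $\sK$ be the thick subcategory it generates. We have Bondarko's weight complex functor \cite{Bondarko}
\[
t:\sK\to K^b(\sA),
\]
which is exact, conservative and the identity on $\sA$. It is symmetric monoidal \cite{Bachmann, Aoki}, and commutes with extension of the base field.

Finally, the norm residue theorem, in its Beilinson-Lichtenbaum form \cite{VoevTwo, VoevEll}, identifies $\Z/p(b)$ with the truncation $\tau_{\le b}R\pi_*\mu_p^{\otimes b}$ for $b\ge0$, where $\pi$ is the map from the \'etale to the Zariski site. In particular, a generator of $\mu_p^{\otimes(p-1)}\cong\Z/p$ gives the Bott element
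\[
\tau:\one\to\one(p-1)=\one\{p-1\}[2-2p].
\]

\section{Upper motives and numerical realizations}\label{sec:Upper} Fix $G$, $K/k$ and $\sX$ as in the introduction. Each $X\in\sX$ is smooth, projective and connected. For a field extension $E$ of $k$, let $\sX_E$ be the analogous set for $G_E$ and $KE/E$; its members are the connected components of the $X_E$, $X\in\sX$. Let $\sA_E$ be the category of finite sums of summands of the motives $M(X_1\times\ldots\times X_m)\{j\}$, with $X_i\in\sX_E$ and $j\in\Z$. This is a rigid additive tensor category. We write $\sA:=\sA_k$ and $\sK:=\sK(G)$, so $\sK$ is the thick subcategory generated by $\sA$.

Over an algebraic closure, each object of $\sA_E$ becomes a sum of Tate motives $\one\{j\}$. The Krull-Schmidt theorem holds in $\sA_E$, and indecomposable objects have local endomorphism rings \cite{ChernousovMerkurjev, KarpenkoOuter}. As $\Ch^0(X)=\F_p$, the structure map $M(X)\to\one$ factors through exactly one summand in a complete decomposition of $M(X)$. This is the {\em upper motive} $U_X$.

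\begin{thm}[Karpenko \cite{KarpenkoUpper, KarpenkoOuter}]\label{thm:Upper} Each indecomposable object of $\sA_E$ is isomorphic to $U_X\{j\}$ for some $X\in\sX_E$, $j\in\Z$. One has $U_X\cong U_Y$ if and only if each of $X$, $Y$ is isotropic over the function field of the other. In particular, $U_X\cong\one$ if and only if $X$ is isotropic.
\end{thm}
To obtain the first assertion in this form, one applies the main theorem of \cite{KarpenkoOuter} to the powers of $G$ over the intermediate fields, and uses the result of \cite[\S3]{KarpenkoOuter} that corestriction along these fields keeps upper motives indecomposable. Note that a product of varieties of parabolic subgroups has a point over a field exactly when one suitable variety of parabolic subgroups does.

For $X,Y\in\sX$, write $Y\preceq X$ if $Y$ is isotropic over $k(X)$. This is a preorder, as one sees by composing correspondences. We write $Y\prec X$ if $Y\preceq X$ but not $X\preceq Y$.

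A morphism $f:M\to N$ in $\sA_E$ is numerically trivial if $gf$ has trace zero for all $g:N\to M$. These morphisms form a tensor ideal. The identity of the motive of an anisotropic variety is numerically trivial. By theorem~\ref{thm:Upper}, the quotient of $\sA_E$ by this ideal is thus the category of finite-dimensional graded $\F_p$-vector spaces, with $\one\{j\}$ in degree $j$ and with no signs in the symmetry.

\begin{Def} For $X\in\sX$, let $\omega_X$ be the tensor functor from $\sA$ to graded vector spaces given by extension of scalars to $k(X)$, followed by the quotient by numerical equivalence.
\end{Def}
Thus $\omega_X(M)$ records the Tate summands of $M_{k(X)}$, as in \cite{Bachmann, DeClercqQueguiner}. We have
\begin{equation}\label{eqn:Vanish}
\omega_X(U_Y)=0\quad\text{unless }Y\preceq X.
\end{equation}

Let $\sN_E\subset\sA_E$ be the tensor ideal of morphisms that vanish over an algebraic closure of $E$. We need Rost's nilpotence principle \cite{Rost, CGM} in a uniform form, which comes from the usual argument.

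\begin{lem}\label{lem:Rost} There is an integer $N$ such that any composition of $N$ morphisms in $\sN_k$ is zero.
\end{lem}

\begin{proof} For $E\supset k$, let $s(E)$ be the total rank, over $\bar E$, of the non-Tate summands in a complete decomposition of $\oplus_{X\in\sX}M(X)_E$. We show by induction on $s$ that there is an $N_s$ with $\sN_E^{N_s}=0$ whenever $s(E)\le s$. If $s=0$, all objects are sums of Tate motives and $\sN_E=0$.

Take $s(E)\le s$ and consider a composition of morphisms in $\sN_E$ with indecomposable source $U$. Suppose first that $U$ is not a Tate motive, so $U=U_Y\{j\}$ with $Y\in\sX_E$ anisotropic. Over the residue field $E(y)$ of any point $y\in Y$, the motive $U$ acquires a Tate summand, and so $s(E(y))<s$. For $M\in\sA_E$, the group $\Hom(M(Y)\{j\},M)$ is a summand of a sum of Chow groups of varieties $Y\times Z$. Filter it by the dimension of the image of a cycle in $Y$. This filtration is natural in $M$, and its $l$th layer is naturally a quotient of a sum of groups $\Hom(\one\{i\},M_{E(y)})$, over the points $y$ of dimension $l$. Hence composing with $N_{s-1}$ morphisms of $\sN_E$ lowers the filtration, and composing with $(\dim G+1)N_{s-1}$ of them gives zero.

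If $U$ is a Tate motive, a morphism in $\sN_E$ with source $U$ has zero component in each Tate summand of its target, so it factors through a sum of non-Tate indecomposables. We may therefore take $N_s=1+(\dim G+1)N_{s-1}$.
\end{proof}

\section{The group scheme of a numerical realization}\label{sec:Group} Fix $X\in\sX$ and write $\omega:=\omega_X$.

\begin{Def} For a commutative $\F_p$-algebra $R$, let $W_X(R)$ be the group of $R$-linear tensor automorphisms of the functor $R\otimes\omega$ that are the identity on $R\otimes\omega(\one\{1\})$. They are not required to preserve the grading.
\end{Def}
We write $W:=W_X$ in this section. The grading gives an action of $\G_m$ on $W$ by conjugation. A {\em graded $W$-module} is a finite-dimensional representation of $W\rtimes\G_m$. These form a tensor category $\sR_X$, and $\omega$ lifts to a tensor functor $\sA\to\sR_X$.

Call an element of $\omega(M)$ {\em rational} if it is a sum of classes of morphisms $\one\{j\}\to M$ defined over $k$. Rational elements are fixed by $W$, and are preserved by tensor products and by the maps $\omega(f)$.

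The diagonal of $X$ makes $M(X)^\vee$ a commutative algebra in $\sA$. Put
\[
B:=\omega(M(X)^\vee),
\]
the Chow ring of $X_{k(X)}$ modulo numerical equivalence, and let $B_0\subset B$ be the subalgebra of rational elements. As $X$ is connected, $B_0$ is a local ring, whose maximal ideal $B_0^+$ is spanned by classes of positive codimension. Evaluation at the tautological $k(X)$-point of $X$ is a homomorphism $\epsilon:B\to\F_p$. For $M\in\sA$, let
\[
\tilde\omega(M)\subset B\otimes\omega(M)=\omega(M(X)^\vee\otimes M)
\]
be the $B_0$-submodule of rational elements.

\begin{lem}\label{lem:Basis} $\tilde\omega(M)$ has a $B_0$-basis which is also a $B$-basis of $B\otimes\omega(M)$.
\end{lem}

\begin{proof} The map $\epsilon\otimes\id:\tilde\omega(M)\to\omega(M)$ is induced by restricting cycles to the generic fiber over $X$, so it is surjective. Lift a basis of $\omega(M)$ to elements $e_i\in\tilde\omega(M)$, and the dual basis to elements $e_j'\in\tilde\omega(M^\vee)$. The $B$-bilinear pairing of $B\otimes\omega(M)$ with $B\otimes\omega(M^\vee)$ comes from a morphism in $\sA$, and hence takes rational elements to $B_0$. The matrix $(\langle e_i,e'_j\rangle)$ has entries in $B_0$ and is the identity modulo $B_0^+$, so it is invertible over $B_0$. Thus the $e_i$ form a $B$-basis. If $e=\sum_ib_ie_i$ is rational, then $\langle e,e'_j\rangle\in B_0$ for all $j$, and so all $b_i$ are in $B_0$.
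\end{proof}

\begin{prop}\label{prop:Torsor} 1. $W$ is a finite group scheme, and the orbit map of $\epsilon$ is an isomorphism $W\cong\Spec B/B_0^+B$.\\
2. $B^W=B_0$, and $\omega(M(X))$ is projective in $\sR_X$.\\
3. For $M\in\sA$, the map $\Hom_\sA(M(X),M)\to\Hom_{\sR_X}(\omega(M(X)),\omega(M))$ is surjective.
\end{prop}

\begin{proof} The group $W$ acts on $Z:=\Spec B$ over $Z_0:=\Spec B_0$, by $gx:=x\circ g^{-1}$. By lemma~\ref{lem:Basis}, a point $x:B\to R$ gives isomorphisms
\[
\varphi_x:R\otimes_{B_0}\tilde\omega(M)\to R\otimes\omega(M),\qquad e\mapsto(x\otimes\id)(e),
\]
natural in $M$ and compatible with tensor products. Since $(g\otimes g)(e)=e$ for rational $e$, we have $\varphi_{gx}=g\varphi_x$ for $g\in W(R)$. Moreover, $\varphi_x$ determines $x$: for $M=M(X)$, it sends the canonical element of $B\otimes B^\vee$ to $x$. Thus, if $x,y\in Z(R)$ agree on $B_0$, then $g:=\varphi_y\varphi_x^{-1}$ is the unique element of $W(R)$ with $gx=y$. In other words,
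\begin{equation}\label{eqn:Torsor}
W\times Z\cong Z\times_{Z_0}Z.
\end{equation}
Taking the fiber over $\epsilon$ gives (1).

Let $w$ be the order of $W$. As $W$ acts freely on $Z$, the ring $B$ is locally free of rank $w$ over $B^W$, so $\dim B=w\dim B^W$. By (1) and Nakayama's lemma, $B$ is generated by $w$ elements as a $B_0$-module. Since $B_0\subset B^W$, this forces $B_0=B^W$, and $B$ is free over the local ring $B_0$. Now \eqref{eqn:Torsor} shows that a sum of $w$ copies of the $W$-module $B$ is isomorphic to a sum of copies of $\F_p[W]$. Therefore $B$ is injective, and its dual $\omega(M(X))$ is a projective $W$-module. A graded module that is projective as a $W$-module is projective in $\sR_X$, which proves (2).

For (3), take a basis $e_i$ as in lemma~\ref{lem:Basis}. An element $\sum_ib_ie_i$ is $W$-invariant if and only if all $b_i$ are in $B^W=B_0$. Thus $(B\otimes\omega(M))^W=\tilde\omega(M)$, and we take the part of degree zero.
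\end{proof}

\begin{cor}\label{cor:Cover} $\omega(U_X)$ is the projective cover of $\one$ in $\sR_X$. If $W$ is trivial, then $X$ is isotropic.
\end{cor}

\begin{proof} By (2), $\omega(U_X)$ is projective. By (3), its endomorphism ring is a quotient of the local ring $\End(U_X)$. The map $U_X\to\one$ splits over $k(X)$, so $\omega(U_X)\to\one$ is surjective. This proves the first assertion. If $W$ is trivial, then $B_0=B$, so the class of a point is rational, and $X$ has a zero-cycle of degree one modulo $p$.
\end{proof}

\begin{Def} Let $F^{\rm gr}_X$ be the composition
\[
\sK\xrightarrow{t}K^b(\sA)\xrightarrow{\omega_X}K^b(\sR_X)\to D^b(\sR_X),
\]
and let $F_X:\sK\to D^b(W_X)$ be obtained from $F_X^{\rm gr}$ by forgetting the grading.
\end{Def}
The forgetful functor is faithful, because each ungraded $\Ext$ group is the direct sum of its graded pieces. Thus $F_X(f)=0$ if and only if $F_X^{\rm gr}(f)=0$.

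\section{Simple objects and the cone of $\tau$}\label{sec:Gen} Let $\sC:=\Ind\sK$. An {\em $\sA$-module} is an additive presheaf of abelian groups on $\sA$. For $C\in\sC$, we have the $\sA$-modules
\[
H_i(C):A\mapsto\Hom_\sC(A[i],C).
\]
The category $\sA$ generates $\sC$, consists of compact objects, and has no maps of positive degree. Hence $\sC$ has a $t$-structure with homology functors $H_i$, whose heart is the category of $\sA$-modules (see \cite[\S4.5]{Bondarko}). The $H_i$ are jointly conservative and commute with filtered colimits.

Each indecomposable object $U_X\{j\}$ determines a simple $\sA$-module $S_{X,j}$, which vanishes on all other indecomposables. As objects of $\sC$, we have $S_{X,j}=S_{X,0}\{j\}$. We say that an $\sA$-module $N$ has {\em finite support} if it is non-zero on only finitely many isomorphism classes of indecomposables.

\begin{lem}\label{lem:Loewy} A module $N$ with finite support has a finite filtration whose layers are direct sums of modules $S_{X,j}$ with $N(U_X\{j\})\neq0$.
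\end{lem}

\begin{proof} Let $A$ be the sum of the indecomposables in the support of $N$. Submodules of $N$ correspond to $\End(A)$-submodules of $N(A)$. By lemma~\ref{lem:Rost}, $\End(A)$ is finite modulo a nilpotent ideal. So its radical is nilpotent, with semisimple quotient, and we use the radical filtration.
\end{proof}

Extend $F_X^{\rm gr}$ to a colimit preserving tensor functor $\sC\to\Ind D^b(\sR_X)$. Let $E_X\in\sC$ be the value of its right adjoint on $\one$, and let $\sL\subset\sC$ be the localizing tensor ideal generated by the $E_X$, $X\in\sX$.

\begin{prop}\label{prop:Gen} Each $S_{X,j}$ is in $\sL$.
\end{prop}

\begin{proof} As $\sX$ is finite, we may assume that $S_{Y,j}\in\sL$ for all $Y\prec X$ and all $j$. By adjunction,
\[
H_{-i}(E_X)(U_Y\{j\})=\Ext^i_{\sR_X}(\omega_X(U_Y)\{j\},\one).
\]
This vanishes for $i<0$. For fixed $i$ and $Y$, the sum over $j$ is the finite-dimensional space $\Ext^i_{W_X}(\omega_X(U_Y),\one)$, so $H_{-i}(E_X)$ has finite support. By \eqref{eqn:Vanish}, the group vanishes unless $Y\preceq X$. For $U_Y\cong U_X$, corollary~\ref{cor:Cover} shows that it is $\F_p$ for $i=j=0$, and zero otherwise.

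Thus, for $i>0$, the module $H_{-i}(E_X)$ is supported on objects $U_Y\{j\}$ with $Y\prec X$, and is in $\sL$ by lemma~\ref{lem:Loewy}. The cone of $H_0(E_X)\to E_X$ has homology only in negative degrees, so it is the colimit of its bounded truncations, and is therefore in $\sL$. It follows that $H_0(E_X)\in\sL$. This module has finite length, with one composition factor $S_{X,0}$, and with all other factors of the form $S_{Y,j}$, $Y\prec X$. Hence $S_{X,0}\in\sL$, and we conclude by twisting.
\end{proof}

\begin{cor}\label{cor:Cone} If $\cd_pk<\infty$, then $\cone(\tau)$ is in $\sL$.
\end{cor}

\begin{proof} Take $X\in\sX$ and put $c:=\cd_pk+\dim X$. The sheaves $R^q\pi_*\mu_p^{\otimes b}$ on $X$ inject into their generic stalks, and so vanish for $q>c$. Thus, for $b\ge c$, the motivic cohomology $H^{*,b}(X,\Z/p)$ agrees with \'etale cohomology, and
\[
\tau:H^{*,b}(X,\Z/p)\to H^{*,b+p-1}(X,\Z/p)
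\]
is bijective. It is also bijective for $b<1-p$, both sides being zero. For fixed $b$, $H^{a,b}(X,\Z/p)$ vanishes unless $0\le a\le 2b$. Therefore $\Hom(M(X)\{j\}[i],\cone(\tau))$ is non-zero for only finitely many $(i,j)$. So $\cone(\tau)$ has finitely many non-zero homology modules, each with finite support. Now apply lemma~\ref{lem:Loewy} and proposition~\ref{prop:Gen}.
\end{proof}

\section{Detecting nilpotence}\label{sec:Nilp} From now on, we suppose that $k$ is non-real if $p=2$.

\begin{thm}\label{thm:Nilp} Let $f$ be a morphism in $\sK$ with $r(f)=0$ and $F_X(f)=0$ for all $X\in\sX$. Then $f$ is $\otimes$-nilpotent.
\end{thm}

\begin{proof} By duality, we may take $f$ of the form $\one\to M$. Suppose first that $c:=\cd_pk$ is finite.

Let $T\in\sC$ be the colimit of $\one\to M\to M^{\otimes2}\to\ldots$, with maps $f\otimes\id$. Then $F^{\rm gr}_X(T)=0$, so $T\otimes E_X=0$ by the projection formula. By corollary~\ref{cor:Cone}, $T\otimes\cone(\tau)=0$. As $\cone(\tau)$ is compact, $f^{\otimes l}\otimes\cone(\tau)=0$ for large $l$. Consequently, for each $m\ge1$,
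\begin{equation}\label{eqn:ModTau}
f^{\otimes l}\otimes\cone(\tau^m)=0\quad\text{for }l\gg0.
\end{equation}

Next, let $r_k$ be the \'etale realization with values in complexes of $\F_p$-sheaves on $\Spec k$. As $r(f)=0$, each map $r_k(f\otimes\id_{M^{\otimes i}})$ is zero on cohomology sheaves. It therefore raises the filtration of the hypercohomology spectral sequence by one, and so $r_k(g)=0$ for $g:=f^{\otimes(c+1)}$. On the other hand, for $N\in\sK$, the map
\[
\varinjlim_m\Hom(\one,N(m(p-1)))\to H^0(k,r_kN),
\]
with the colimit taken along $\tau$, is bijective. Indeed, for the generators $N=M(X)^\vee(b)[a]$ this is the comparison of motivic and \'etale cohomology. Thus $\tau^m\otimes g=0$ for some $m$. This means that $g$ factors through a twist of $\cone(\tau^m)$, and \eqref{eqn:ModTau} gives $f^{\otimes l}\otimes g=0$ for large $l$.

For general $k$, descend $G$, $K/k$ and $f$ to a finitely generated subfield $k_0$, with $f$ a morphism in $\sK(G_0)$ for the descended group $G_0$. We identify the sets $\sX$ over $k_0$ and over $k$. Enlarging $k_0$, we may assume that $k_0$ is non-real if $p=2$, so that $\cd_pk_0<\infty$, and that the relation $\preceq$ is the same over $k_0$ and over $k$. By theorem~\ref{thm:Upper}, each non-Tate indecomposable over $k_0(X)$ is a twisted summand of the motive of an anisotropic member of $\sX_{k_0(X)}$. After a further enlargement, we may assume that the finitely many anisotropic members remain anisotropic over $k(X)$. Then $\omega_X$ commutes with extension from $k_0$ to $k$, and in particular $B$ is the same for both fields. As $B$ is finite, we may also assume that $B_0$ is the same. By proposition~\ref{prop:Torsor}(1), restriction of automorphisms identifies the groups $W_X$ for $k$ and for $k_0$. So the descended morphism satisfies the hypotheses of the theorem, and the first case applies.
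\end{proof}

\begin{cor}\label{cor:Surj} The map
\[
\{\ker r\}\amalg\coprod_{X\in\sX}\Spc D^b(W_X)\to\Spc\sK
\]
is surjective.
\end{cor}

\begin{proof} Apply theorem~\ref{thm:Surj} to the product of $r$ and the $F_X$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main0}] For (1), apply theorem~\ref{thm:Nilp} to a power of $f$. The converse holds since $D^b(\F_p)$ has no non-zero $\otimes$-nilpotent morphisms. Supports commute with pull-back along tensor functors, so by corollary~\ref{cor:Surj} and theorem~\ref{thm:FP}, the condition in (2) says that $\supp M\subset\supp N$. For (3), a continuous image of a noetherian space is noetherian.
\end{proof}

\section{Computing the groups for Pfister quadrics}\label{sec:Pfister} We now take $p=2$ and let $S$ be as in the introduction. Let $\varphi_\alpha$ be the Pfister form attached to $\alpha\in S$. Let $G$ be the product of the groups $SO(\varphi_\alpha)$ for $\deg\alpha\ge2$ and $R_{k(\sqrt a)/k}SL_2$ for $\alpha=(a)$ of degree one, and let $K:=k(S_1)$.

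For $\Theta\subset S$, a component $X_\Theta$ of $\prod_{\alpha\in\Theta}Q_\alpha$ belongs to $\sX$. Over any extension of $k$, the variety $Q_\alpha$ is isotropic if and only if $\varphi_\alpha$ is hyperbolic, if and only if $\alpha$ vanishes. Each subfield of $K/k$ is generated by square roots of members of $S_1$. It follows that each member of $\sX$ is equivalent, for $\preceq$, to $X_\Theta$ for a unique closed $\Theta$. We write $\omega_\Theta$, $W_\Theta$, $F_\Theta$ for the data attached to $X_\Theta$.

Let $R_\alpha$ be the Rost motive \cite{Rost}, with $R_\alpha:=M(Q_\alpha)$ in degree one. The motive $M(Q_\alpha)$ is a sum of twists of $R_\alpha$. There are maps
\begin{equation}\label{eqn:Rost}
\one\{d_\alpha\}\xrightarrow{\iota}R_\alpha\xrightarrow{\pi}\one,\qquad \pi\iota=0,
\end{equation}
which form a split exact sequence over each field where $\alpha$ vanishes. By theorem~\ref{thm:Upper}, $\sA$ consists of the summands of sums of twisted tensor products of the $R_\alpha$, and $\sK=\sK_S$.

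Fix a closed set $\Theta$. We have $\omega_\Theta(R_\beta)=0$ for $\beta\notin\Theta$. For $\alpha\in\Theta$, the space $\omega_\Theta(R_\alpha)$ has a basis consisting of the class $e_0$ of a point and the class $e_1$ of $\iota$. As $W_\Theta$ commutes with $\iota$ and $\pi$, it acts by
\[
ge_1=e_1,\qquad ge_0=e_0+h_\alpha(g)e_1.
\]
Here $h_\alpha:W_\Theta\to\G_a$ is a homomorphism, homogeneous of weight $d_\alpha$ for the action of $\G_m$. The diagonal of $Q_\alpha$ gives a map $R_\alpha\to R_\alpha\otimes R_\alpha$ sending $e_0$ to $e_0\otimes e_0$. If $d_\alpha>0$, the image of $e_1$ has no term $e_1\otimes e_1$, by degree. Comparing coefficients of $e_1\otimes e_1$ in the image of $ge_0$ gives $h_\alpha^2=0$. If $d_\alpha=0$, we find in the same way $h_\alpha^2=h_\alpha$.

So the $h_\alpha$ embed $W_\Theta$ in a product of copies of $\Z/2$ and of the Frobenius kernel of $\G_a$. A closed subgroup of such a product is defined by linear equations: it is the product of its \'etale and connected parts, and the connected part is determined by its Lie algebra. Both kinds of factor have group algebra $\F_2[z]/z^2$. Hence
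\begin{equation}\label{eqn:Cohom}
H^*(W_\Theta,\F_2)=\Sym V_\Theta,
\end{equation}
where $V_\Theta=H^1(W_\Theta,\F_2)=\Hom(W_\Theta,\G_a)$ is spanned by the $h_\alpha$, $\alpha\in\Theta$. It remains to find the linear relations among these.

For this we vary the field. For $E\supset k$, let $W_E$ be the group obtained in the same way from the motives $(R_\alpha)_E$, $\alpha\in\Theta$. It consists of the tuples $(h_\alpha)$ whose action commutes with all $E$-morphisms between twisted tensor products of these motives. Thus $W_k=W_\Theta$, and $W_{E'}\subset W_E$ for $E'\supset E$. The results of \S\ref{sec:Group} apply to $W_E$.

\begin{lem}\label{lem:BaseChange} For $\Theta'\subset\Theta$, the subgroup $W_{E(\Theta')}\subset W_E$ is defined by the equations $h_\beta=0$, $\beta\in\Theta'$.
\end{lem}

\begin{proof} Over $E(\Theta')$, the class $e_0$ for $R_\beta$ is rational, so the equations hold on $W_{E(\Theta')}$. Conversely, let $X'$ be a component of $\prod_{\beta\in\Theta'}(Q_\beta)_E$, and let $\omega$ denote the realization. A morphism $f':M\to N$ over $E(X')$ is the restriction to the generic fiber of an $E$-morphism $f:M(X')\otimes M\to N$. So $\omega(f')=\omega(f)(v\otimes-)$, where $v\in\omega(M(X'))$ is the class of a point. An element of $W_E$ satisfying the equations acts trivially on $\omega(M(X'))$ and commutes with $\omega(f)$. Hence it commutes with $\omega(f')$.
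\end{proof}

\begin{lem}\label{lem:NonZero} Take $\alpha\in\Theta_n$, and suppose that all members of $\Theta_{<n}$ vanish over $E$. Then $h_\alpha$ is zero on $W_E$ if and only if $\alpha_E=0$.
\end{lem}

\begin{proof} If $\alpha_E=0$, then $e_0$ is rational and $h_\alpha=0$. Suppose that $\alpha_E\neq0$. Choose $\Theta'\subset\Theta$ maximal such that $\alpha$ is non-zero over $E':=E(\Theta')$. For $\beta\in\Theta\setminus\Theta'$, the anisotropic form $(\varphi_\alpha)_{E'}$ becomes hyperbolic over $E'(\{\beta\})$. In particular $\beta_{E'}\neq0$, so $\deg\beta\ge n$. By the Cassels-Pfister subform theorem, $\varphi_\beta$ is similar to a subform of $\varphi_\alpha$ over $E'$. Hence these two Pfister forms are isometric over $E'$, and $h_\beta=h_\alpha$ on $W_{E'}$. For $\beta\in\Theta'$ we have $h_\beta=0$ on $W_{E'}$. Thus, if $h_\alpha$ were zero, $W_{E'}$ would be trivial. By corollary~\ref{cor:Cover}, $Q_\alpha$ would be isotropic over $E'$, which it is not.
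\end{proof}

\begin{prop}\label{prop:Relations} Sending $x_\alpha$ to $h_\alpha$ identifies $\Spec H^*(W_\Theta,\F_2)$ with $\Lambda_\Theta$.
\end{prop}

\begin{proof} By homogeneity, the relations among the $h_\alpha$ are sums of relations involving symbols of a single degree $n$. Put $E:=k(\Theta_{<n})$. By lemma~\ref{lem:BaseChange}, passing from $W_\Theta$ to $W_E$ divides $V_\Theta$ by its part of weight less than $2^{n-1}-1$. This does not change the relations among the $h_\alpha$, $\alpha\in\Theta_n$.

We compare the two families of vectors $(h_\alpha|_{W_E})$ and $(\alpha_E)$, both indexed by $\Theta_n$. Take $\alpha\in\Theta_n$ and $\Theta'\subset\Theta_n$. By lemmas~\ref{lem:BaseChange} and \ref{lem:NonZero}, $h_\alpha$ is in the span of the $h_\beta$, $\beta\in\Theta'$, if and only if $\alpha$ vanishes over $E(\Theta')$. By \cite[theorem 2.1]{OVV}, for a symbol $\beta$ of degree $n$ over a field $L$, the kernel of $H^n(L,\Z/2)\to H^n(L(\{\beta\}),\Z/2)$ is generated by $\beta$. By induction, $\alpha$ vanishes over $E(\Theta')$ if and only if $\alpha_E$ is in the span of the $\beta_E$, $\beta\in\Theta'$.

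The two families thus have the same minimal dependent subsets. Over $\F_2$, the characteristic functions of these subsets span the space of relations. So the two families satisfy the same relations, and we conclude by \eqref{eqn:Cohom}.
\end{proof}

\section{The comparison map}\label{sec:Comparison} For $\alpha\in S$, form the distinguished triangle
\[
R_\alpha\xrightarrow{\pi}\one\xrightarrow{a_\alpha}u_\alpha\to R_\alpha[1].
\]
Since $\pi\iota=0$ and $\Hom(\one\{d_\alpha\}[1],\one)=0$, the map $\iota[1]$ lifts uniquely to
\[
b_\alpha:\one\{d_\alpha\}[1]\to u_\alpha.
\]
For closed $\Theta$, the realizations of these maps are as follows.
\begin{enumerate}
\item[a.] If $\alpha\in\Theta$, then $F_\Theta(b_\alpha)$ is invertible. The map $F_\Theta(b_\alpha)^{-1}F_\Theta(a_\alpha)$ is the class of the extension \eqref{eqn:Rost}, namely $h_\alpha$.
\item[b.] If $\alpha\notin\Theta$, then $F_\Theta(a_\alpha)$ is invertible, and $F_\Theta(b_\alpha)=0$ because $\Ext^{-1}$ vanishes.
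\item[c.] $r(b_\alpha)$ is invertible and $r(a_\alpha)=0$.
\end{enumerate}
The functors $r$ and $F_\Theta$ are jointly conservative, by theorem~\ref{thm:Nilp}. It follows that $u_\alpha\otimes u_\alpha^\vee\to\one$ is an isomorphism, so $u_\alpha$ is invertible (compare \cite{Bachmann}), and that
\begin{equation}\label{eqn:Disjoint}
\cone(a_\alpha)\otimes\cone(b_\alpha)=0.
\end{equation}

Let $P:=\F_2[a_\alpha,b_\alpha\mid\alpha\in S]$ be the polynomial ring, graded by $\Z^S\times\Z^2$ with
\[
\deg a_\alpha=(1_\alpha,0,0),\qquad\deg b_\alpha=(1_\alpha,-d_\alpha,-1),
\]
where $1_\alpha$ is the basis vector of $\Z^S$. A homogeneous $f\in P$ of degree $(m,j,i)$ defines a map $\one\to u^m\{j\}[i]$, with $u^m:=\otimes_\alpha u_\alpha^{\otimes m_\alpha}$. No choices or signs are involved here, because $\End(\one)=\F_2$, so invertible objects have no non-trivial automorphisms.

Call a homogeneous prime ideal of $P$ {\em relevant} if it contains no pair $a_\alpha,b_\alpha$. Using the coordinates $x_\alpha=a_\alpha/b_\alpha$, we identify the space $\Pi$ of relevant homogeneous primes with the space of points of $(\P^1_{\F_2})^S$ whose closure is stable under $\G_m^2$. The comparison map of \cite{BalmerSSS, DellAmbrogioStevenson} sends $\sP\in\Spc\sK$ to the prime ideal generated by the homogeneous $f$ with $\cone(f)\notin\sP$. By \eqref{eqn:Disjoint}, this gives a continuous map
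\[
\rho:\Spc\sK\to\Pi,\qquad\rho^{-1}(V(f))=\supp\cone(f).
\]

Let $Z:=\supp\cone(\tau)$. We have $F_\Theta(\tau)=0$ by degree, while $r(\tau)$ is invertible. By corollary~\ref{cor:Surj}, $Z$ is the union of the images of the spaces $\Spc D^b(W_\Theta)$, and its complement is the point $\sP_\et=\ker r$.

\begin{lem}\label{lem:Bijection} $\rho$ maps $Z$ bijectively onto $Y_S^h$.
\end{lem}

\begin{proof} The ring $H^*(W_\Theta,\F_2)$ is bigraded, by weight and cohomological degree. Let $\sV_\Theta$ be its set of bihomogeneous primes. For $\fp\in\Spc D^b(W_\Theta)$, let $\fp^*\in\sV_\Theta$ be the largest bihomogeneous ideal contained in $\fp$. For $M\in\sK$, the complex $F_\Theta(M)$ is graded, so the ideal defining its support in theorem~\ref{thm:FP} is bihomogeneous. Therefore $\fp$ and $\fp^*$ have the same image in $Z$, and $\amalg_\Theta\sV_\Theta\to Z$ is surjective.

By (a) and (b), the composition $\sV_\Theta\to Z\to\Pi$ is induced by substituting $(h_\alpha,1)$ for $(a_\alpha,b_\alpha)$ if $\alpha\in\Theta$, and $(1,0)$ if not. By proposition~\ref{prop:Relations}, it is a bijection onto $\Pi\cap(\Lambda_\Theta\times\{\infty\}^{S\setminus\Theta})$. These sets are disjoint, with union $Y^h_S$. So the composition $\amalg_\Theta\sV_\Theta\to Z\to Y_S^h$ is bijective, and hence both maps are.
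\end{proof}

To find the topology, we need a finiteness property which fails in $\sK$ itself. Let
\[
\bar\sK:=K^b(\sA/\sN_k)
\]
and let $\bar t:\sK\to\bar\sK$ be induced by $t$. We use the same notation for $u_\alpha$, $a_\alpha$, $b_\alpha$ and their images in $\bar\sK$. The comparison map for $\bar\sK$ is $\bar\rho=\rho\circ\Spc(\bar t)$. For $M\in\bar\sK$ and $S'\subset S$, put
\[
H_{S'}(M):=\bigoplus_{m\in\N^{S'}}\bigoplus_{i,j\in\Z}\Hom_{\bar\sK}(\one,M\otimes u^m\{j\}[i]).
\]
This is a graded module over $P_{S'}:=\F_2[a_\alpha,b_\alpha\mid\alpha\in S']$.

\begin{lem}\label{lem:Finite} $H_{S'}(M)$ is a finitely generated $P_{S'}$-module.
\end{lem}

\begin{proof} We use induction on $S'$, for all $M$ at once. For $A\in\sA/\sN_k$, the group $\oplus_j\Hom(\one,A\{j\})$ embeds in the total Chow group of $A_{\bar k}$, which is finite. This settles the case $S'=\emptyset$.

Take $\alpha\in S'$ and put $S'':=S'\setminus\{\alpha\}$. By \eqref{eqn:Disjoint}, $b_\alpha\otimes R_\alpha$ is an isomorphism. So $H_{S'}(M\otimes R_\alpha)=H_{S''}(M\otimes R_\alpha)[b_\alpha]$, which is finitely generated. Now consider $H_{S'}(M)/a_\alpha$. Its part in degrees with $m_\alpha\ge1$ is a submodule, which embeds in a shift of $H_{S'}(M\otimes R_\alpha)$ by the triangle defining $u_\alpha$. The quotient by this submodule is $H_{S''}(M)$. Thus $H_{S'}(M)/a_\alpha$ is finitely generated. So is $H_{S'}(M)$, by Nakayama's lemma for the grading by $m_\alpha$.
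\end{proof}

\begin{prop}\label{prop:Closed} For each $M\in\bar\sK$, the set $\bar\rho(\supp M)$ is closed in $\Pi$.
\end{prop}

\begin{proof} Write $H$ for $H_S$. Let $J\subset P$ be the annihilator of the coevaluation element of $H(M^\vee\otimes M)$. A homogeneous $f$ is in $J$ if and only if $f\otimes M=0$. We show that $\bar\rho(\supp M)=V(J)$.

If $f\otimes M=0$, then $M[1]$ is a summand of $M\otimes\cone(f)$, and so $\bar\rho(\supp M)\subset V(f)$. Conversely, take $\fp\in V(J)$, with homogeneous generators $f_1,\ldots,f_l$, and put
\[
N:=M^\vee\otimes M\otimes\cone(f_1)\otimes\ldots\otimes\cone(f_l).
\]
Let $H(-)_\fp$ be the localization at the homogeneous elements outside $\fp$. As $\fp$ is relevant, this inverts one of $a_\alpha$, $b_\alpha$ for each $\alpha$, so the restriction to $m\in\N^S$ disappears. In particular, $H(N')_\fp/f$ embeds in a shift of $H(N'\otimes\cone(f))_\fp$, for any $N'$ and any homogeneous $f$. We have $H(M^\vee\otimes M)_\fp\neq0$, since $\fp\supset J$. Lemma~\ref{lem:Finite} and Nakayama's lemma, used $l$ times, give $H(N)_\fp\neq0$.

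On the other hand, $H(\cone(g)\otimes-)_\fp=0$ for each homogeneous $g\notin\fp$. So $N$ is not in the thick tensor ideal generated by these cones, and there is a point $\sP\in\supp N$ lying in no $\supp\cone(g)$. This says that $\bar\rho(\sP)\subset\fp$. As $\sP\in\supp N$, we also have $\sP\in\supp M$ and $f_1,\ldots,f_l\in\bar\rho(\sP)$. Thus $\bar\rho(\sP)=\fp$.
\end{proof}

\section{Conclusion}\label{sec:Conclusion}

\begin{proof}[Proof of theorem~\ref{thm:main}] A morphism in $\sN_k$ is numerically trivial over every extension of $k$, so each $F_\Theta$ factors through $\bar t$. Also $\bar t(\tau)=0$, by degree. Hence the image of $\Spc(\bar t)$ is exactly $Z$, and for $M\in\sK$ we have
\[
\rho(Z\cap\supp M)=\bar\rho(\supp\bar tM).
\]
This set is closed, by proposition~\ref{prop:Closed}. Each closed subset of $Z$ is an intersection of sets $Z\cap\supp M$, and $\rho$ is injective on $Z$ by lemma~\ref{lem:Bijection}. So $\rho|_Z$ is a closed map, and is a homeomorphism from $Z$ onto the closed subset $Y^h_S$ of $\Pi$.

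The set $Y_S$ is a finite union of torus stable locally closed subvarieties, and hence so is its complement in its closure. The generic points of this complement would be points of $\Pi\setminus Y_S^h$ in the closure of $Y_S^h$. As there are none, $Y_S$ is closed.

It remains to find the closure of $\sP_\et$, which is the intersection of the supports of all $M$ with $r(M)\neq0$. For $M=\otimes_{\alpha\in S}R_\alpha$, we have $r(M)\neq0$, and $Z\cap\supp M$ is defined by the equations $a_\alpha=0$. Thus the closure is contained in $\{\sP_\et,0\}$. Conversely, suppose that $0\notin\supp M$. The point $0$ comes from the unique closed point of $\Spc D^b(W_S)$, so $F_S(M)=0$. As all the $R_\alpha$ split over $k(S)$, this says that the weight complex of $M_{\bar k}$ is contractible. So $M_{\bar k}=0$ and $r(M)=0$. Thus $0$ is in the closure of $\sP_\et$.
\end{proof}

Since the spectrum is noetherian, Balmer's classification \cite{BalmerSpc} takes the following form.

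\begin{cor}\label{cor:Ideals} The thick tensor ideals of $\sK_S$ that are killed by the \'etale realization correspond bijectively to the subsets of $Y_S^h$ that are closed under specialization. The remaining thick tensor ideals correspond bijectively to those subsets of this kind that contain the origin.
\end{cor}

\begin{exs} 1. For a single symbol, $Y_S=\P^1$. The spectrum has four points: $\sP_\et$, $0$, $\infty$ and the generic point of $\P^1$.\\
\\
2. Let $S$ consist of a symbol $\alpha$ and a non-zero multiple of $\alpha$ of larger degree. Then $Y_S=(\P^1\times\{0\})\cup(\{\infty\}\times\P^1)$, and the spectrum has six points.\\
\\
3. Let $S$ consist of $m$ linearly independent symbols of the same degree $n\ge2$. Then $Y_S=(\P^1)^m$, and the torus acts by simultaneous scaling. The spectrum has Krull dimension $m$. It is infinite for $m\ge2$, although there are only $2^m$ isotropic points.
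\end{exs}

\section{Epilog: Realizing supports}\label{sec:Epilog} For any $G$, corollary~\ref{cor:Surj} covers $\Spc\sK(G)$ by the \'etale point and finitely many cohomological spectra. What is missing in general is a description of the fibers of this covering map. For Pfister quadrics, the maps $a_\alpha$ and $b_\alpha$ realize generators of $H^*(W_\Theta,\F_2)$ by geometric motives, and this is what separates the points. We have no such construction for a general quadric, and we do not claim that the analog of lemma~\ref{lem:Bijection} holds there.

Our method also does not reach all of $\DM(k;\F_p)$. Both the induction in proposition~\ref{prop:Gen} and the bound in corollary~\ref{cor:Cone} use the fact that the powers of a homogeneous variety involve only finitely many indecomposable motives, up to twist.

\end{document}
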